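\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[algo2e,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathsf{E}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\seed}{\mathsf{seed}}
\newcommand{\SUM}{\mathsf{Sum}}
\newcommand{\MIN}{\mathsf{Min}}
\newcommand{\SUMMAX}{\mathsf{SumMax}}
\newcommand{\PP}{\mathsf{ppswor}}
\newcommand{\SL}{\mathsf{Sideline}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title{A Second-Moment Analysis of Sampling Sketches for\\ Concave Sublinear Functions of Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

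\begin{abstract}
Cohen and Geri designed a composable sketch that samples keys from unaggregated data according to any soft concave sublinear function of their frequencies. We give a short, elementary proof of their main theorem, for the same algorithm and the full range of parameters. The sketch performs weighted sampling with random weights, and the central step is to bound the cost of this randomness. One application of the Cauchy--Schwarz inequality shows that the variance bound of a key grows by at most the variance of its own weight. This also lowers the overhead over the standard bound for aggregated data from $4/(1-\eps)^2$ to $3/(2(1-\eps))$.
\end{abstract}

\section{Introduction}

Consider a dataset of key-value pairs with positive values, arriving in a stream or spread over many machines. The \emph{frequency} $\nu_x$ of a key $x$ is the total value of its elements. We want a sample of about $k$ keys from which sums of $f(\nu_x)$ over subsets of keys can be estimated. If a table of frequencies is available, we can sample with probability proportional to size and without replacement (PPSWOR). This gives unbiased estimates of $f(\nu_x)$ with variance at most
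\begin{equation}\label{eq:benchmark}
\frac{f(\nu_x)\,F}{k-2},\qquad\text{where } F:=\sum_z f(\nu_z).
\end{equation}
The table, however, has an entry for every distinct key.

\paragraph{Concave Sublinear Functions.}
Cohen and Geri~\cite{CG19} showed that the table can be avoided when $f$ is \emph{soft concave sublinear}, that is, a nonnegative mixture of the functions $1-e^{-\nu t}$. Examples are $\nu^p$ for $0<p<1$ and $\ln(1+\nu)$. Their sketch has expected size $O(k)$ and makes about $k/\eps$ random draws per element. Their main theorem \cite[Theorem~5.1]{CG19} bounds its variance by $4/(1-\eps)^2$ times~\eqref{eq:benchmark}.

\paragraph{Our Contribution.}
We reprove every assertion of that theorem, with $3/(2(1-\eps))$ in place of $4/(1-\eps)^2$ (Theorem~\ref{thm:main}). For $\eps=1/2$, the value used in their experiments, the factor drops from $16$ to $3$.

The sketch outputs a PPSWOR sample for \emph{random} weights $V_x$ whose means $v_x$ are close to $f(\nu_x)$. The original analysis of such samples compares the inclusion threshold with an Erlang distribution by stochastic dominance. It then derives exponential estimates for sums of bounded variables, and integrates the variance separately over small and large thresholds. We replace all of this by the inequalities
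\begin{equation}\label{eq:key}
\frac{v_x}{t}\ \le\ \frac{v_x^2}{p_x(t)}\ \le\ \frac{v_x}{t}+\E[V_x^2],
\end{equation}
where $p_x(t)$ is the probability that $x$ is included at threshold $t$. They hold for every $t$ and every distribution of $V_x$. The left one controls the threshold, and the right one controls the variance given the threshold. It then suffices to compute two moments of $V_x$. We also obtain the three space bounds of the theorem from a single count. The proof is self-contained and uses only basic probability.

Section~\ref{sec:prelim} sets up notation and the estimator. Section~\ref{sec:stoch} treats sampling with random weights. Section~\ref{sec:sketch} recalls the sketch and proves the main theorem. Two short proofs are placed in the appendices.

\paragraph{Related Work.}
The algorithm is entirely that of~\cite{CG19}. The description of its output, the calculation of the mean weight, and the doubling argument for the space are condensed from that paper. The representation of $f$ through minima of exponential variables goes back to Cohen~\cite{Cohen17}. PPSWOR is an instance of Ros\'en's order sampling~\cite{Rosen97}, and an Erlang-based proof of~\eqref{eq:benchmark} appears in~\cite{Cohen15}. Conditioning on the seeds of the other keys is the technique of~\cite{DLT07,CK08}.

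Our bound on the threshold adapts an argument of Daliri, Freire, Musco, Santos, and Zhang~\cite{DFMSZ24} for priority sampling with fixed weights. They observed that unbiasedness by itself bounds the expected reciprocal of the threshold. What we add is the treatment of random weights through~\eqref{eq:key}. The Cauchy--Schwarz step behind it is a familiar second-moment device, but we are not aware of an earlier use in this setting.

Pettie and Wang~\cite{PW25} later gave a different sketch with a stronger guarantee: an exact sample without replacement in $O(k)$ words. Their proof invokes the L\'evy--Khintchine representation theorem to obtain a L\'evy process for $f$, and each update evaluates a level function defined from the distribution of that process. Their result does not cover the sketch of~\cite{CG19}, which accesses $f$ only through the two integrals in~\eqref{eq:AB} below. We return to exact sampling in Remark~\ref{rem:exact}.

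\section{Preliminaries}\label{sec:prelim}

The dataset $D$ consists of $m$ elements $(x,w)$ with $w>0$. It is fixed in advance, as are the order of processing and the pattern of merges. We write $\X$ for the set of keys that occur in $D$, $\SUM_D$ for the sum of all values, and $\MIN(D)$ for the smallest value.

We denote by $\Exp[w]$ the exponential distribution with rate $w$. By convention an $\Exp[0]$ variable equals $\infty$, $1/\infty=0$, and $c/0=\infty$ for $c>0$. Dividing an exponential variable by $c$ multiplies its rate by $c$, and taking the minimum of independent exponential variables adds their rates. We use the elementary bounds
\begin{align}
\frac{u}{1+u}&\le 1-e^{-u}\le u && (u\ge 0),\label{eq:exp1}\\
(1-\eps)u&\le u-u^2/2\le 1-e^{-u} && (0\le u\le 2\eps).\label{eq:exp2}
\end{align}

\subsection{The Bottom-$k$ Structure}

A bottom-$k$ structure receives pairs (key, score) and ignores infinite scores. It retains the $k$ keys whose minimum scores are lowest, together with these scores. Two structures are merged by feeding the pairs of one to the other. A pair is discarded only when it is beaten by a pair with the same key or by pairs with $k$ other keys, and further input cannot undo this. The final content therefore depends only on the pairs supplied, and not on their order or on the merges.

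\subsection{Estimation Using Bottom-$k$ Samples}

Let $k\ge2$. Suppose the keys have independent random \emph{seeds} in $(0,\infty]$, with no atoms at finite values, and that
\[
p_x(t):=\Pr[\seed(x)<t]>0\qquad\text{for all } t\in(0,\infty].
\]
The \emph{threshold} $\tau$ is the $k$-th lowest seed, where missing order statistics are taken to be $\infty$. The \emph{sample of size $k-1$} is $S:=\{x:\seed(x)<\tau\}$. Almost surely it has exactly $k-1$ keys when $\tau<\infty$; otherwise it consists of all keys with finite seeds. The \emph{inverse-probability estimator} of a number $g_x$ is
\[
\widehat{g_x}:=\frac{g_x\,\mathbf 1[x\in S]}{p_x(\tau)} .
\]

\begin{claim}\label{claim:est}
Let $\tau_x$ be the $(k-1)$-th lowest seed among the keys other than $x$. Then $\E[\widehat{g_x}]=g_x$ and $\E[\widehat{g_x}^{\,2}]=\E[g_x^2/p_x(\tau_x)]$.
\end{claim}
\begin{proof}
If $\seed(x)<\tau_x$, then $\tau=\tau_x$ and $x\in S$. Otherwise $\tau\le\seed(x)$ and $x\notin S$. Hence $\widehat{g_x}=g_x\mathbf 1[\seed(x)<\tau_x]/p_x(\tau_x)$. Since $\seed(x)$ is independent of $\tau_x$, the indicator has conditional mean $p_x(\tau_x)$ given $\tau_x$. Both identities follow.
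\end{proof}

\subsection{Concave Sublinear Functions}

A function $f:[0,\infty)\to[0,\infty)$ is \emph{soft concave sublinear} if
\[
f(\nu)=\int_{(0,\infty)}(1-e^{-\nu t})\,a(dt)
\]
for a nonnegative measure $a$, which may have atoms. We exclude the trivial case $a=0$, so $f(\nu)>0$ for $\nu>0$. For $y>0$ define
\begin{equation}\label{eq:AB}
A(y):=a\bigl([y,\infty)\bigr),\qquad B(y):=\int_{(0,y)}t\,a(dt).
\end{equation}
Both are finite because $f(1)$ is finite, and $A$ is non-increasing.

\section{Stochastic PPSWOR Sampling}\label{sec:stoch}

Let $V_x\ge0$, for $x\in\X$, be independent random weights with positive means $v_x$ and finite variances. Given the weights, draw $\seed(x)\sim\Exp[V_x]$ independently for each key. The resulting bottom-$k$ sample is a \emph{stochastic PPSWOR sample}. Its seeds are also independent unconditionally, and
\begin{equation}\label{eq:p}
p_x(t)=\E\bigl[1-e^{-tV_x}\bigr]\quad\text{for }t<\infty,\qquad p_x(\infty)=\lim_{t\to\infty}p_x(t).
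\end{equation}
Thus Claim~\ref{claim:est} applies.

\begin{theorem}\label{thm:stoch}
Let $k\ge3$. In a stochastic PPSWOR sample of size $k-1$, every key $x$ satisfies
\[
\var[\widehat{v_x}]\le\frac{v_x\sum_{z\in\X}v_z}{k-2}+\var[V_x].
\]
\end{theorem}

The proof appears in Appendix~\ref{app:stoch}. For fixed weights the last term vanishes and we recover~\eqref{eq:benchmark}. Cohen and Geri require each weight to be a sum of independent variables in $[0,T]$, with $\sum_z v_z\ge Tk$. In that case $\var[V_x]\le Tv_x$, so we obtain their Theorem~3.1 with the constant $2$ in place of $4$.

\section{Sampling Sketch for Functions of Frequencies}\label{sec:sketch}

Algorithm~\ref{alg:sketch} restates Algorithms~4 and~5 of~\cite{CG19}, with their subroutines written out. It uses $r:=\lceil k/\eps\rceil$ and a hash function $h$, shared by all sketches, whose values $h(x,i)$ are independent $\Exp[1]$ variables. All other random choices are fresh and independent of $h$. We call the numbers $y$ generated for a pair $(x,i)$ its \emph{draws}.

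\begin{algorithm2e}[t]
\caption{The Cohen--Geri Sampling Sketch}\label{alg:sketch}
\DontPrintSemicolon
\tcp{Initialize}
$\mathit{sum}\gets0$. Create empty bottom-$k$ structures $\PP$ and $\SUMMAX$\;
Create an empty table $\SL$, which keeps only the lowest value for each pair $(x,i)$\;
\BlankLine
\tcp{Process an element $(x,w)$}
Draw $z\sim\Exp[w]$ and feed $(x,z)$ to $\PP$\;
$\mathit{sum}\gets\mathit{sum}+w$ and $\gamma\gets2\eps/\mathit{sum}$\;
\lFor{$i=1,\dots,r$}{draw $y\sim\Exp[w]$ and insert $((x,i),y)$ into $\SL$}
Clean\;
\BlankLine
\tcp{Merge two sketches}
Add the two sums, merge the corresponding structures, and set $\gamma\gets2\eps/\mathit{sum}$\;
Clean\;
\BlankLine
\tcp{Clean}
\ForEach{$((x,i),y)\in\SL$ with $y\ge\gamma$}{Remove it and feed $(x,\,h(x,i)/A(y))$ to $\SUMMAX$\;}
\BlankLine
\tcp{Produce the final sample}
\lForEach{$((x,i),y)\in\SL$}{feed $(x,\,h(x,i)/A(\gamma))$ to $\SUMMAX$}
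Multiply the scores in $\SUMMAX$ by $r$ and divide those in $\PP$ by $B(\gamma)$\;
\Return{the merge of $\SUMMAX$ and $\PP$}\;
\end{algorithm2e}

As in~\cite{CG19}, space is the number of entries that a sketch stores between operations. Remark~\ref{rem:transient} deals with the space used during an update.

\begin{theorem}\label{thm:main}
Let $k\ge3$, let $0<\eps\le\frac12$, and let $f$ be soft concave sublinear.
\begin{enumerate}
\item Algorithm~\ref{alg:sketch} produces a stochastic PPSWOR sample of size $k-1$ whose weights satisfy $f(\nu_x)\le\E[V_x]\le f(\nu_x)/(1-\eps)$.
\item The inverse-probability estimator of $f(\nu_x)$ is unbiased, and
\[
\var\Bigl[\widehat{f(\nu_x)}\Bigr]\le\frac{3}{2(1-\eps)}\cdot\frac{f(\nu_x)\sum_{z\in\X}f(\nu_z)}{k-2}.
\]
\item The expected space at any given time is $O(k)$. For every $0<\delta<1$, with probability at least $1-\delta$ the space is at all times
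\[
O\Bigl(k+\min\Bigl\{\log m,\ \log\log\frac{\SUM_D}{\MIN(D)}\Bigr\}+\log\frac1\delta\Bigr).
\]
\end{enumerate}
\end{theorem}

The next three subsections identify the weights, bound their moments, and bound the space. From now on $\gamma$ denotes the final value $2\eps/\SUM_D$. It is not random, and every earlier value is at least as large.

\subsection{Generating a Sample from the Sketch}

Let $M_{x,i}$ be the smallest draw of $(x,i)$, and let $Z_x$ be the smallest score fed to $\PP$ for the key $x$. All these variables are independent, and both $M_{x,i}$ and $Z_x$ have distribution $\Exp[\nu_x]$. Define
\begin{equation}\label{eq:V}
W_{x,i}:=A(\max\{M_{x,i},\gamma\}),\qquad V_x:=\nu_xB(\gamma)+\frac1r\sum_{i=1}^rW_{x,i}.
\end{equation}
The weights $V_x$ are independent. Each is a sum of independent bounded variables, as the definition in~\cite{CG19} asks.

\begin{lemma}\label{lem:output}
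The output is a stochastic PPSWOR sample for the weights $V_x$.
\end{lemma}
\begin{proof}
A draw removed by cleaning is at least $\gamma$, and a draw still in $\SL$ at the end is below $\gamma$. So every score that $(x,i)$ contributes to $\SUMMAX$ equals $h(x,i)/A(\max\{y,\gamma\})$ for one of its draws $y$. The smallest draw is never overwritten, so it does contribute, and its score is the lowest because $A$ is non-increasing. The output is therefore the bottom-$k$ structure of the seeds
\[
\seed(x)=\min\Bigl\{\frac{Z_x}{B(\gamma)},\ \frac{r\,h(x,1)}{W_{x,1}},\ \dots,\ \frac{r\,h(x,r)}{W_{x,r}}\Bigr\}.
\]
Given all the draws, the terms in these minima are independent exponential variables. The rates of the terms for $x$ add up to $V_x$.
\end{proof}

\subsection{Two Moments of the Weights}

\begin{lemma}\label{lem:moments}
Let $v_x=\E[V_x]$ and $F=\sum_zf(\nu_z)$. Then
\[
f(\nu_x)\le v_x\le\frac{f(\nu_x)}{1-\eps}\qquad\text{and}\qquad\var[V_x]\le\frac{v_xF}{2(1-\eps)k}.
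\]
\end{lemma}
\begin{proof}
Since $W_{x,i}=\int_{[\gamma,\infty)}\mathbf 1[M_{x,i}\le t]\,a(dt)$, taking expectations in~\eqref{eq:V} gives
\[
v_x=\int_{(0,\gamma)}\nu_xt\,a(dt)+\int_{[\gamma,\infty)}(1-e^{-\nu_xt})\,a(dt).
\]
For $t\le\gamma$ we have $\nu_xt\le2\eps$, so $(1-\eps)\nu_xt\le1-e^{-\nu_xt}\le\nu_xt$ by~\eqref{eq:exp1} and~\eqref{eq:exp2}. Comparing with the integral for $f(\nu_x)$ proves the first assertion.

The $W_{x,i}$ are independent and identically distributed in $[0,A(\gamma)]$, with mean at most $v_x$. Hence $\var[V_x]\le\E[W_{x,1}^2]/r\le A(\gamma)v_x/r$. Moreover, by~\eqref{eq:exp2},
\[
F\ge A(\gamma)\sum_z(1-e^{-\nu_z\gamma})\ge A(\gamma)(1-\eps)\gamma\,\SUM_D=2\eps(1-\eps)A(\gamma).
\]
The second assertion follows because $\eps r\ge k$.
\end{proof}

\subsection{The Size of the Sketch}

\begin{lemma}\label{lem:space}
Let $L:=\min\{m,\,1+\log_2(\SUM_D/\MIN(D))\}$. Follow a sketch through its updates and merges. At any given time its $\SL$ has expected size at most $4\eps r$. With probability at least $1-\delta$, the size never exceeds $6\eps r+\log_2(L/\delta)$.
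\end{lemma}

The proof appears in Appendix~\ref{app:space}. We can now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~1 follows from Lemmas~\ref{lem:output} and~\ref{lem:moments}. Unbiasedness is Claim~\ref{claim:est}. Since $\widehat{f(\nu_x)}=(f(\nu_x)/v_x)\,\widehat{v_x}$, Theorem~\ref{thm:stoch} and Lemma~\ref{lem:moments} give
\[
\var\Bigl[\widehat{f(\nu_x)}\Bigr]\le\frac{f(\nu_x)^2}{v_x^2}\cdot\frac{v_xF}{1-\eps}\Bigl(\frac1{k-2}+\frac1{2k}\Bigr)\le\frac{3}{2(1-\eps)}\cdot\frac{f(\nu_x)F}{k-2}.
\]
Outside $\SL$ the sketch stores $O(k)$ entries, and $\eps r\le k+1$. So Part~3 follows from Lemma~\ref{lem:space}.
\end{proof}

\begin{remark}\label{rem:transient}
Read literally, an update holds up to $r$ extra entries until it cleans, as noted in~\cite{CG19}. To avoid this, clean as soon as $\gamma$ changes and after every insertion. The proofs of Lemmas~\ref{lem:output} and~\ref{lem:space} apply unchanged, so the output is the same and the space bound holds during updates too, up to one entry.
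\end{remark}

\subsection{Expressing Inclusion Probabilities}

By~\eqref{eq:p} and~\eqref{eq:V}, for finite $t$,
\[
p_x(t)=1-e^{-t\nu_xB(\gamma)}\left(\int_0^\infty\nu_xe^{-\nu_xy}\,e^{-tA(\max\{y,\gamma\})/r}\,dy\right)^{r}.
\]
This is the formula of~\cite{CG19}. It depends on the data only through $\gamma$ and $\nu_x$, so a second pass that totals the values of the sampled keys suffices to evaluate the estimator.

\begin{remark}\label{rem:exact}
If update time is disregarded, the exact seeds of~\cite{PW25} can also be obtained for these $f$ without the L\'evy--Khintchine theorem. Let $h(x,1)<h(x,2)<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$, independent across keys. An element $(x,w)$ draws $y_i\sim\Exp[w]$ for every $i\ge1$ and feeds $(x,\inf_ih(x,i)/A(y_i))$ to a single bottom-$k$ structure. Then $\seed(x)=\inf_ih(x,i)/A(M_{x,i})$. Points of a Poisson process paired with i.i.d.\ marks form a Poisson process with the product intensity~\cite{Kingman93}. So the number of $i$ with $h(x,i)<tA(M_{x,i})$ is Poisson with mean $t\,\E[A(M_{x,1})]=tf(\nu_x)$. Hence $\seed(x)\sim\Exp[f(\nu_x)]$, and Theorem~\ref{thm:stoch} gives~\eqref{eq:benchmark} with $k$ stored entries. This is only an idealization, since an update involves infinitely many draws, and nothing above depends on it.
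\end{remark}

\section{Conclusion}

The guarantees of the Cohen--Geri sketch follow from the mean and variance of its random weights. Theorem~\ref{thm:stoch} assumes nothing else about their distributions, so it applies to any sketch that runs PPSWOR on independent noisy weights.

\appendix

\section{Proof Deferred from Section~\ref{sec:stoch}}\label{app:stoch}

\begin{proof}[Proof of Theorem~\ref{thm:stoch}]
We first verify~\eqref{eq:key}. For finite $t$, equations~\eqref{eq:p} and~\eqref{eq:exp1} give $p_x(t)\le tv_x$, which is the left inequality. The right one follows from Cauchy--Schwarz and~\eqref{eq:exp1}:
\[
v_x^2\le\E\Bigl[\frac{tV_x}{1+tV_x}\Bigr]\cdot\E\Bigl[\frac{V_x(1+tV_x)}{t}\Bigr]\le p_x(t)\Bigl(\frac{v_x}t+\E[V_x^2]\Bigr).
\]
Both inequalities extend to $t=\infty$ by taking limits.

Next we bound the threshold, following~\cite{DFMSZ24}. Apply Claim~\ref{claim:est} to the keys other than $x$, with $k-1\ge2$ in place of $k$. The threshold of this sample $S'$ is $\tau_x$, and $|S'|=k-2$ when $\tau_x<\infty$. By the left inequality in~\eqref{eq:key}, each $z\in S'$ has $v_z/p_z(\tau_x)\ge1/\tau_x$. Unbiasedness therefore gives
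\[
(k-2)\,\E\Bigl[\frac1{\tau_x}\Bigr]\le\E\Bigl[\sum_{z\in S'}\frac{v_z}{p_z(\tau_x)}\Bigr]=\sum_{z\ne x}v_z .
\]
Finally, by Claim~\ref{claim:est} and the right inequality in~\eqref{eq:key},
\[
\var[\widehat{v_x}]=\E\Bigl[\frac{v_x^2}{p_x(\tau_x)}\Bigr]-v_x^2\le v_x\,\E\Bigl[\frac1{\tau_x}\Bigr]+\E[V_x^2]-v_x^2\le\frac{v_x\sum_zv_z}{k-2}+\var[V_x].\qedhere
\]
\end{proof}

\section{Proof Deferred from Section~\ref{sec:sketch}}\label{app:space}

\begin{proof}[Proof of Lemma~\ref{lem:space}]
The sketch summarizes a growing set of elements, so its counter $\mathit{sum}$ takes at most $m$ positive values. Group the times by the interval $[\sigma,2\sigma)$ that contains the counter, where $\sigma=2^j\,\MIN(D)$ for an integer $j\ge0$. There are at most $L$ nonempty groups.

Fix a group, and let $C$ be the set of elements summarized at its last time. Let $N$ count the draws below $2\eps/\sigma$ that the elements of $C$ make. Throughout the group, the entries of $\SL$ are distinct draws of this kind, so there are at most $N$ of them. The count $N$ is a sum of independent indicators, and a draw from $\Exp[w]$ is counted with probability at most $2\eps w/\sigma$. Hence
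\[
\E[N]\le r\,\SUM_C\cdot\frac{2\eps}{\sigma}\le4\eps r,
\]
which proves the first assertion. An indicator $I$ with mean $q$ has $\E[2^I]=1+q\le e^q$, so $\E[2^N]\le e^{4\eps r}\le2^{6\eps r}$. By Markov's inequality, $N$ exceeds $6\eps r+\log_2(L/\delta)$ with probability at most $\delta/L$. A union bound over the groups proves the second assertion.
\end{proof}

\end{document}
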